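# A DIRECT PROOF OF THE LARGE DEVIATION LOWER BOUND FOR OCCUPATION TIMES OF MARKOV PROCESSES WITH $L_2$ SEMIGROUPS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the lower bound of Jain and Krylov for the occupation times of a Markov process. A test function is built from the expectations to be estimated and is inserted into the definition of the rate function. No entropy, change of measure or ergodic theorem is used. As a result, the state space may be any measurable space and the process need only be progressively measurable. The same proof works in discrete time. For completeness, we also prove the local upper bounds and the formula for the rate function in the symmetric case.

**1. Introduction.** Let $m$ be a nonzero $\sigma$-finite measure on a measurable space $(E,\mathcal B(E))$. We write $B_b(E)$ for the bounded measurable real functions on $E$, $\mathcal M(E)$ for the probability measures on $E$, and $\mu(g)$ for $\int g\,d\mu$. Let $\{X_t,P^x,\ t\ge0,\ x\in E\}$ be a progressively measurable Markov process with infinite lifetime and with transition probability function $p_t(x,A)$, jointly measurable in $(t,x)$. We assume that there is a semigroup $\{T_t\}$ on $L_2(m)$ such that $T_tg=p_tg$ for bounded square integrable $g$, and that

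$$\lim_{t\to0}\|T_tg-g\|_2=0,\qquad g\in L_2(m).\tag{1.1}$$

Our subject is the large deviation behavior of the occupation measures

$$L_t(A)=\frac1t\int_0^t1_A(X_s)\,ds,\qquad A\in\mathcal B(E).$$

The theory was founded by Donsker and Varadhan [7, 8]. For symmetric processes, Fukushima and Takeda [12] and Mück [18] obtained bounds valid outside a set of capacity 0. De Acosta [4] and Jain [14] proved lower bounds assuming irreducibility from every starting point; see also [5, 6, 17]. Wu [19] obtained lower bounds for almost every starting point under essential irreducibility, which is Condition 1.7 below. More recently, Daures [3] has used subadditivity to treat chains on $\mathbb R^d$ which have transition densities but need not be irreducible. In the setting of (1.1), Jain and Krylov [15] proved matching lower and local upper bounds outside what they call an $m$-thin set.

The lower bound is the main and the most difficult result of [15]. Its proof there relies on the entropy theory of stationary processes in [8], including the almost sure limit theorem for densities and the contraction principle. It also relies on an approximation by finite mixtures of ergodic processes from [14]. The ergodic pieces must then be joined together, and the rate function of [8] must be identified with that of [15]. Here we give a proof which needs none of these steps and quotes nothing beyond basic measure theory.

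We first recall the definitions of [15]. For $g\in B_b(E)$ and $h>0$, put

$$Rg=\int_0^\infty e^{-t}p_tg\,dt,\qquad \bar p_hg=\frac1h\int_0^hp_sg\,ds.$$

If $m(B)=0$, then $p_t1_B=0$ $m$-a.e. for each $t$, and so $R1_B=0$ $m$-a.e.

DEFINITION 1.2. A measurable set is *$m$-thin* if it is contained in $\{R1_B>0\}$ for some $m$-null set $B$.

Such sets are $m$-null, and their class is closed under countable unions. When a notion of capacity is available, with subsets and countable unions of sets of capacity 0 again having capacity 0, one may impose the following.

CONDITION 1.3. *For every $t>0$ and every $g\in B_b(E)$ vanishing $m$-a.e., the set $\{p_tg\ne0\}$ has capacity 0.*

Let $D$ consist of the nonnegative $m$-integrable members of $B_b(E)$. For $u\in D$, $\eta\ge0$ and $h>0$, put $v=\bar p_hp_\eta u$ and $\hat Lv=h^{-1}(p_hp_\eta u-p_\eta u)$. For $\mu\in\mathcal M(E)$, define

$$\hat I(\mu)=-\inf\int\frac{\hat Lv}{v+\varepsilon}\,d\mu,\tag{1.4}$$

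where the infimum is over all such $u,\eta,h$ and all $\varepsilon>0$. The rate function $I(\mu)$ equals $\hat I(\mu)$ if $\mu\ll m$, and $\infty$ otherwise. By a $\tau$-neighborhood of $\mu$ we mean a set

$$N_\mu=\{\nu\in\mathcal M(E):|\nu(f_j)-\mu(f_j)|<\varepsilon,\ 1\le j\le r\},\tag{1.5}$$

with $\varepsilon>0$ and $f_1,\dots,f_r\in B_b(E)$. Unions of such sets are called $\tau$-open.

The upper bounds, Theorems 1.8 and 1.11 of [15], need no further assumption.

THEOREM 1.6 (Local upper bounds). *Let $\mu\in\mathcal M(E)$.*

(i) *If $a<\hat I(\mu)$, then some $\tau$-neighborhood $N_\mu$ of $\mu$ satisfies*

$$\limsup_{t\to\infty}\frac1t\log\sup_{x\in E}P^x(L_t\in N_\mu)\le-a.$$

(ii) *If $a<I(\mu)$, then for some $\tau$-neighborhood $N_\mu$ of $\mu$ and all $x$ outside an $m$-thin set,*

$$\limsup_{t\to\infty}\frac1t\log P^x(L_t\in N_\mu)\le-a.$$

*Under Condition 1.3, this set has capacity 0.*

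For the lower bound we make the same irreducibility assumption as [15].

CONDITION 1.7. *For each $A\in\mathcal B(E)$ with $m(A)>0$, the function $R1_A$ is positive $m$-a.e.*

THEOREM 1.8 (Lower bound). *Assume Condition 1.7. Given $f_1,\dots,f_r\in B_b(E)$, there is an $m$-thin set $N$ such that, for all $x\notin N$, $\mu\in\mathcal M(E)$ and $\varepsilon>0$, the neighborhood* (1.5) *satisfies*

$$\liminf_{t\to\infty}\frac1t\log P^x(L_t\in N_\mu)\ge-I(\mu).$$

*Under Condition 1.3, $N$ has capacity 0. If Condition 1.7 holds with "everywhere" in place of "$m$-a.e.," then $N$ may be taken to be empty.*

REMARK 1.9. This contains Theorem 1.15 of [15]. That theorem assumes in addition that $E$ is a Lusin space and that the paths are right-continuous with left limits in a Polish space containing $E$. It also allows $N$ to depend on $\mu$ and $\varepsilon$.

Condition 1.7 holds, for example, for a linear flow of irrational slope on the two-dimensional torus. This flow has no transition densities, and it is not irreducible from every point for any reference measure. Thus arguments based on densities or on regeneration do not cover Theorem 1.8.

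COROLLARY 1.10. *Assume Condition 1.7 and let $O\subset\mathcal M(E)$ be $\tau$-open. Then, for $x$ outside an $m$-thin set,*

$$\liminf_{t\to\infty}\frac1t\log P^x(L_t\in O)\ge-\inf_{\mu\in O}I(\mu).$$

Here $P^x$ is read as inner probability if the event is not measurable. When $E$ has a topology, the corollary applies in particular to weakly open sets.

The last result is Theorem 1.17 of [15]. The square root of the density is missing from the statement there, but appears in the proof.

THEOREM 1.11. *Let $\{T_t\}$ be symmetric with generator $L$, and let $H=(-L)^{1/2}$. Let $\mu\in\mathcal M(E)$, $\mu\ll m$ and $g=(d\mu/dm)^{1/2}$. Then $I(\mu)=\|Hg\|_2^2$ if $g\in\mathcal D(H)$, and $I(\mu)=\infty$ otherwise.*

We add some comments on the method and its sources. For a bounded vector-valued $f$, we study the lower exponential growth rate of $E^x\exp(-t|L_t(f)-y|)$. By irreducibility, this rate equals a Lipschitz function $\Lambda(y)$ for $m$-a.e. $x$, and we must show that $\Lambda(\mu(f))\ge-I(\mu)$. We multiply the expectation by an exponential weight and minimize it over a truncated cone in the variables $(t,ty)$. The weight is chosen so that, for most $x$, the minimum is attained away from the side of the cone. At such $x$, the Markov property makes the minimum a supersolution of a Feynman–Kac equation. It can therefore be used as a test function in (1.4), and this gives the bound.

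The use of an extremum over a finite time horizon is modeled on Garsia's proof [13] of the maximal ergodic theorem. Touching a limit function from below, in order to locate the minima of the functions that approximate it, is a standard device in the theory of viscosity solutions [2, 9]. Feng and Kurtz [10], Chapter 12, apply that theory to occupation measures under stronger hypotheses. Fleming, Sheu and Soner [11] gave an earlier linearization argument for Feller processes on compact spaces. The passage from exponential functionals to probabilities is as in Bryc [1]. What is new here is the combination of these ideas in Proposition 4.6. We claim no novelty for Lemma 2.5 or for the methods of Sections 3 and 5, which follow [7, 15] and the familiar symmetrization argument in [16], Appendix 1.

Section 2 contains three short lemmas. The upper bounds are proved in Section 3. The lower bound is proved in Section 4, which depends only on Section 2. Section 5 treats the symmetric case and Section 6 treats discrete time.

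**2. Preliminary lemmas.** Let $\mathcal U$ be the class of $u\in B_b(E)$ with $\inf u>0$. For $u\in\mathcal U$ and $h>0$, put

$$W(u,h)=\frac{u-p_hu}{h\,\bar p_hu}.$$

The first lemma removes the integrability requirements from (1.4) and (1.1).

LEMMA 2.1. *Let $\mu\in\mathcal M(E)$.*

(i) *$\hat I(\mu)=\sup\{\mu(W(u,h)):u\in\mathcal U,\ h>0\}$.*

(ii) *If $\mu\ll m$ and $g\in B_b(E)$, then $p_hg\to g$ and $\bar p_hg\to g$ in $L_1(\mu)$ as $h\to0$.*

PROOF. Choose sets $E_n\uparrow E$ with $m(E_n)<\infty$.

(i) In (1.4) we have $-\hat Lv/(v+\varepsilon)=W(p_\eta u+\varepsilon,h)$, so $\hat I(\mu)$ is at most the supremum. Conversely, let $u\in\mathcal U$ and $\varepsilon=\inf u$. Then $u_n=(u-\varepsilon)1_{E_n}\in D$, and $W(u_n+\varepsilon,h)\to W(u,h)$ pointwise and boundedly. Hence $\mu(W(u,h))\le\hat I(\mu)$.

(ii) We may assume that $0\le g\le1$. Let $g_n=g1_{E_n}$. By (1.1) and $\mu\ll m$, we have $p_hg_n\to g_n$ boundedly in $\mu$-measure as $h\to0$. Since

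$$g-p_hg\le1_{E\setminus E_n}+|g_n-p_hg_n|$$

for every $n$, it follows that $\mu((g-p_hg)^+)\to0$. The same argument for $1-g$ takes care of the negative part. Averaging in time gives the assertion about $\bar p_hg$. $\square$

The next lemma is the only way in which the rate function enters the lower bound.

LEMMA 2.2. *Let $\mu\in\mathcal M(E)$ with $\mu\ll m$, and let $u\in\mathcal U$, $V\in B_b(E)$, $A\in\mathcal B(E)$ and $C\ge0$. Suppose that for $0<h\le1$,*

$$p_hu(x)\le e^{Ch}u(x),\qquad x\in E,\tag{2.3}$$

$$E^x\Big[u(X_h)\exp\int_0^hV(X_s)\,ds\Big]\le u(x),\qquad x\in A.\tag{2.4}$$

*Then $I(\mu)\ge\mu(V1_A)-C\mu(A^c)$.*

PROOF. Let $\rho_h(x)=E^x|u(X_h)-u(x)|$. Then $\rho_h^2\le p_h(u^2)-2u\,p_hu+u^2$, so $\rho_h\to0$ in $\mu$-measure by Lemma 2.1(ii). Using $e^a\ge1+a$ in (2.4), we obtain

$$\frac{u-p_hu}{h}\ge u\,\bar p_hV-\|V\|_\infty\rho_h\qquad\text{on }A.$$

Together with (2.3), this gives

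$$W(u,h)\ge\frac{u\,\bar p_hV-\|V\|_\infty\rho_h}{\bar p_hu}\,1_A-\frac{e^{Ch}-1}{h}\,\frac{u}{\bar p_hu}\,1_{A^c}.$$

As $h\to0$, the right-hand side tends to $V1_A-C1_{A^c}$ boundedly in $\mu$-measure. Now integrate and apply Lemma 2.1(i). $\square$

All the assertions about capacity come from the following observation of [15].

LEMMA 2.5. *Under Condition 1.3, every $m$-thin set has capacity 0.*

PROOF. Let $m(B)=0$ and $g=R1_B$, so that $g=0$ $m$-a.e. Since $e^{-s}p_sg\uparrow g$ as $s\downarrow0$, the set $\{g>0\}$ is the union of the sets $\{p_{1/j}g>0\}$, $j\ge1$. Each of these has capacity 0. $\square$

**3. Proof of the local upper bounds.** For $u\in\mathcal U$ and $h>0$, put $v=\bar p_hu$ and $q=(p_hu-u)/h$, so that $W(u,h)=-q/v$. The semigroup property gives the pointwise identity

$$p_tv-v=\int_0^tp_sq\,ds.\tag{3.1}$$

PROOF OF THEOREM 1.6. (i) By Lemma 2.1(i), we can choose $u$ and $h$ so that $W=W(u,h)$ satisfies $\mu(W)>a$. Let

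$$e_t=\exp\int_0^tW(X_s)\,ds=1+\int_0^te_sW(X_s)\,ds.$$

By the Markov property at time $s$, (3.1) and Fubini's theorem,

$$\begin{aligned}
E^x[v(X_t)e_t]&=p_tv(x)+E^x\int_0^te_sW(X_s)\Big(v(X_s)+\int_s^tq(X_\sigma)\,d\sigma\Big)ds\\
&=p_tv(x)-E^x\int_0^te_sq(X_s)\,ds+E^x\int_0^t(e_\sigma-1)q(X_\sigma)\,d\sigma=v(x).
\end{aligned}$$

Take $N_\mu=\{\nu:|\nu(W)-\mu(W)|<\mu(W)-a\}$. On the event $\{L_t\in N_\mu\}$ we have $e_t\ge e^{at}$. Hence $P^x(L_t\in N_\mu)\le e^{-at}\sup v/\inf v$ for every $x$.

(ii) If $\mu\ll m$, apply (i). Otherwise, choose $B$ with $m(B)=0<\mu(B)$ and take $N_\mu=\{\nu:|\nu(B)-\mu(B)|<\mu(B)\}$. If $R1_B(x)=0$, then $L_t(B)=0$ $P^x$-a.s., so $P^x(L_t\in N_\mu)=0$. Lemma 2.5 completes the proof. $\square$

**4. Proof of the lower bound.** Condition 1.7 is in force throughout this section. Fix a bounded measurable $f:E\to\mathbb R^r$ and let $c=\sup|f|$, where $|\cdot|$ is the Euclidean norm. For $t\ge0$ and $z\in\mathbb R^r$, put

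$$S_t=\int_0^tf(X_s)\,ds,\qquad G(t,z,x)=E^xe^{-|S_t-z|}.$$

Then $G(0,0,x)=1$. Since $|S_t-S_{t'}|\le c|t-t'|$, we have

$$|\log G(t,z,x)-\log G(t',z',x)|\le c|t-t'|+|z-z'|.\tag{4.1}$$

The Markov property at time $h$ gives

$$G(t,z,x)=E^xG(t-h,z-S_h,X_h),\qquad0\le h\le t.\tag{4.2}$$

These two facts imply that, for all $t,h\ge0$,

$$E^xG(t,z,X_h)\le e^{ch}G(t+h,z,x)\le e^{2ch}G(t,z,x).\tag{4.3}$$

For $y\in\mathbb R^r$, define

$$\lambda(y,x)=\liminf_{t\to\infty}\frac1t\log G(t,ty,x).$$

By (4.1), $\lambda$ is finite and 1-Lipschitz in $y$. It is measurable in $x$, because (4.1) allows us to take the lower limit along the integers.

LEMMA 4.4. *There are a 1-Lipschitz function $\Lambda:\mathbb R^r\to\mathbb R$ and an $m$-null set $B$ such that*

(i) *$\lambda(\cdot,x)=\Lambda$ for all $x\notin B$;*

(ii) *$\lambda(\cdot,x)\ge\Lambda$ whenever $R1_{B^c}(x)>0$.*

PROOF. Fix $y\in\mathbb R^r$ and $a\in\mathbb R$, and let $A=\{\lambda(y,\cdot)>a\}$. We claim that

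$$R1_A(x)>0\quad\Longrightarrow\quad\lambda(y,x)\ge a.\tag{4.5}$$

Indeed, $p_h(x,A)>0$ for some $h$, and $e^{-at}G(t,ty,\cdot)\to\infty$ on $A$. By (4.3) and Fatou's lemma, $e^{-at}G(t,ty,x)\to\infty$, which proves the claim.

Condition 1.7 and (4.5) show that $\lambda(y,\cdot)\ge a$ $m$-a.e. whenever $a$ is less than the essential supremum of $\lambda(y,\cdot)$. Thus $\lambda(y,\cdot)$ is constant outside a null set. Let $B$ be the union of these null sets over $y\in\mathbb Q^r$. Then (i) follows by continuity in $y$. For (ii), apply (4.5) with any $a<\Lambda(y)$, for which $A\supset B^c$. $\square$

The following proposition is the heart of the proof.

PROPOSITION 4.6. *If $\mu\in\mathcal M(E)$ and $\mu\ll m$, then $\Lambda(\mu(f))\ge-I(\mu)$.*

PROOF. Write $\bar y=\mu(f)$ and fix $0<\delta\le1$.

*Step 1: the weight.* Since $\Lambda$ is 1-Lipschitz, the function $\Lambda(y)+|y-\bar y|^2/\delta$ attains its minimum at some point $y_0$. Comparison with $y=\bar y$ gives

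$$|y_0-\bar y|^2/\delta\le\Lambda(\bar y)-\Lambda(y_0)\le|y_0-\bar y|.$$

Hence $|y_0-\bar y|\le\delta$ and $\Lambda(y_0)\le\Lambda(\bar y)$. Put

$$\xi=2(y_0-\bar y)/\delta,\qquad\psi(w)=\xi\cdot w+3\delta|w|,\qquad a=\Lambda(y_0)+\delta^3.$$

Comparison with $y=y_0+w$ gives $\Lambda(y_0+w)+\xi\cdot w\ge\Lambda(y_0)-|w|^2/\delta$. Therefore

$$\Lambda(y_0)<a<\Lambda(y_0+w)+\psi(w)\qquad\text{whenever }|w|=\delta^2.\tag{4.7}$$

*Step 2: the test function.* Let $k=2c+1$, so that $|f-y_0|\le k$. Define a cone and a layer along its side by

$$\Gamma=\{(t,w):t\ge0,\ |w|\le\delta^2t\},\qquad\Delta=\{(t,w)\in\Gamma:|w|\ge\delta^2(t-1)-k\}.$$

Put $F(t,w,x)=e^{-at+\psi(w)}G(t,ty_0+w,x)$, and let

$$u_n(x)=\min_{(t,w)\in\Gamma,\ t\le n}F(t,w,x),\qquad b(x)=\inf_{(t,w)\in\Delta}F(t,w,x),\qquad A_n=\{u_n<b\}.$$

Since $F$ is continuous in $(t,w)$, the minimum is attained, and $u_n$ and $b$ are measurable. By (4.1), $\log F$ is bounded on bounded sets of $(t,w)$, uniformly in $x$. In particular, $u_n\in\mathcal U$.

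We claim that $\mu(A_n)\to1$. Let $x\notin B$. By Lemma 4.4(i) and (4.7),

$$\liminf_{t\to\infty}\frac1t\log F(t,0,x)=\Lambda(y_0)-a<0,$$

so $u_n(x)\downarrow0$. On the other hand, $b(x)>0$. Otherwise $F(t_j,w_j,x)\to0$ along some sequence in $\Delta$, and necessarily $t_j\to\infty$. Passing to a subsequence, we may assume that $w_j/t_j\to w$, where $|w|=\delta^2$. Then (4.1), Lemma 4.4(i) and (4.7) give

$$\liminf_{j\to\infty}\frac1{t_j}\log F(t_j,w_j,x)\ge-a+\psi(w)+\Lambda(y_0+w)>0,$$

a contradiction. Thus $x\in A_n$ for all large $n$. Since $\mu(B)=0$, the claim follows.

*Step 3: application of Lemma 2.2.* By (4.3), every function $F(t,w,\cdot)$ satisfies (2.3) with $C=2c$. Hence so does the minimum $u_n$.

To check (2.4), fix $x\in A_n$ and $0<h\le1$. Let $(t,w)$ be a point at which the minimum defining $u_n(x)$ is attained. Since $u_n(x)<b(x)$, this point is not in $\Delta$. So $|w|<\delta^2(t-1)-k$, and in particular $t>1$. The random vector $Z=S_h-hy_0$ satisfies $|Z|\le kh$, and therefore $(t-h,w-Z)\in\Gamma$. By (4.2),

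$$\begin{aligned}
u_n(x)=F(t,w,x)&=E^x\big[F(t-h,w-Z,X_h)\,e^{-ah+\psi(w)-\psi(w-Z)}\big]\\
&\ge E^x\big[u_n(X_h)\,e^{-ah+\xi\cdot Z-3\delta kh}\big].
\end{aligned}$$

This is (2.4) with

$$V=-a+\xi\cdot(f-y_0)-3\delta k,$$

a function which depends neither on $n$ nor on the minimizing point. Lemma 2.2 now gives $I(\mu)\ge\mu(V1_{A_n})-2c\,\mu(A_n^c)$. Letting $n\to\infty$, we obtain

$$I(\mu)\ge\mu(V)=-a-\frac{2|y_0-\bar y|^2}{\delta}-3\delta k\ge-\Lambda(\bar y)-\delta^3-2\delta-3\delta k.$$

It remains to let $\delta\to0$. $\square$

PROOF OF THEOREM 1.8. Let $f=(f_1,\dots,f_r)$. Apply Lemma 4.4 to each of the functions $Kf$, $K=1,2,\dots$, and let $B$ be the union of the resulting null sets. The set

$$N=\{R1_{B^c}=0\}=\{R1_B=1\}$$

is $m$-thin. It has capacity 0 under Condition 1.3, by Lemma 2.5. It is empty if Condition 1.7 holds everywhere, since $m(B^c)>0$.

Let $x\notin N$. We may assume that $I(\mu)<\infty$, so that $\mu\ll m$. Lemma 4.4(ii) and Proposition 4.6, applied to $Kf$, give

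$$\liminf_{t\to\infty}\frac1t\log E^xe^{-Kt|L_t(f)-\mu(f)|}\ge-I(\mu).$$

The expectation is at most $P^x(L_t\in N_\mu)+e^{-K\varepsilon t}$. Choosing $K$ with $K\varepsilon>I(\mu)$ proves the theorem. $\square$

PROOF OF COROLLARY 1.10. We may assume that $O$ is nonempty. Choose $\mu_j\in O$ with $I(\mu_j)\to\inf_OI$, and $\tau$-neighborhoods $N_{\mu_j}\subset O$. Apply Theorem 1.8 to each of these and take the union of the exceptional sets. $\square$

**5. The symmetric case.** For $t>0$, put

$$J_t(\mu)=\frac1t\sup_{u\in\mathcal U}\int\Big(1-\frac{p_tu}{u}\Big)d\mu.$$

The following lemma does not require symmetry.

LEMMA 5.1. *If $\mu\in\mathcal M(E)$ and $\mu\ll m$, then $J_t(\mu)\to I(\mu)$ as $t\to0$.*

PROOF. Let $u,h,v,q$ be as in (3.1). By Lemma 2.1(ii),

$$\frac1t\Big(1-\frac{p_tv}{v}\Big)=-\frac{\bar p_tq}{v}\to W(u,h)\qquad\text{in }L_1(\mu)\text{ as }t\to0.$$

Hence $\liminf_{t\to0}J_t(\mu)\ge I(\mu)$, by Lemma 2.1(i). Also by (3.1),

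$$1-\frac{p_tv}{v}\le\log v-\log p_tv=-\int_0^t\frac{p_sq}{p_sv}\,ds=\int_0^tW(p_su,h)\,ds,$$

so $\mu(1-p_tv/v)\le tI(\mu)$. As $h\to0$, we have $v\to u$ and $p_tv=\bar p_hp_tu\to p_tu$ in $L_1(\mu)$, and all these functions lie between $\inf u$ and $\sup u$. It follows that $J_t(\mu)\le I(\mu)$. $\square$

PROOF OF THEOREM 1.11. The measure $\pi_t(dx,dy)=m(dx)p_t(x,dy)$ is symmetric, so both of its marginals equal $m$. Consequently, $p_t$ is a contraction on $L_2(m)$ and $T_tg=p_tg$. For $u\in\mathcal U$, the inequality between the arithmetic and geometric means gives

$$\int\frac{p_tu}{u}\,d\mu=\frac12\int\Big(\frac{u(y)}{u(x)}g(x)^2+\frac{u(x)}{u(y)}g(y)^2\Big)d\pi_t\ge\int g\,p_tg\,dm.$$

Equality is approached along $u_n=(g\wedge n)+1/n$. Indeed, $g^2p_tu_n/u_n\to g\,p_tg$ $m$-a.e., and these functions are at most $g^2$ on $\{g>n\}$ and at most $g^2+g\,p_tg$ on $\{g\le n\}$.

Let $\sigma$ be the spectral measure of $-L$ associated with $g$. We have shown that

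$$J_t(\mu)=\frac1t\int g\,(g-T_tg)\,dm=\int_{[0,\infty)}\frac{1-e^{-ts}}{t}\,\sigma(ds).$$

As $t\downarrow0$, this increases to $\int s\,\sigma(ds)$, which is $\|Hg\|_2^2$ if $g\in\mathcal D(H)$ and $\infty$ otherwise. Now apply Lemma 5.1. $\square$

**6. Discrete time.** Let $\{X_n,\ n\ge0\}$ be a Markov chain on $(E,\mathcal B(E))$ with $n$-step transition probabilities $p_n$. Put

$$L_n=\frac1n\sum_{j=0}^{n-1}\delta_{X_j},\qquad R=\sum_{n=1}^\infty2^{-n}p_n,\qquad\hat I(\mu)=\sup_{u\in\mathcal U}\int\log\frac{u}{p_1u}\,d\mu.$$

The function $I$, the $m$-thin sets and Condition 1.7 are defined from $\hat I$ and $R$ as before. If $p_1$ acts on $L_2(m)$, as is assumed in [15], then $m$-thin sets are $m$-null. The next theorem covers Theorems 6.1, 6.3 and 6.5 of [15].

THEOREM 6.1. *With these definitions, and with the assertions about capacity omitted, Theorems 1.6 and 1.8 and Corollary 1.10 hold as $t\to\infty$ through the integers.*

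PROOF. For $u\in\mathcal U$ and $W=\log(u/p_1u)$, induction on $n$ gives

$$E^x\Big[u(X_n)\exp\sum_{j=0}^{n-1}W(X_j)\Big]=u(x).$$

The upper bounds follow from this as in Section 3.

For the lower bound, replace time integrals by sums over $0\le j<t$. With $h=1$, conditions (2.3) and (2.4) give $\log(u/p_1u)\ge V1_A-C1_{A^c}$. The conclusion of Lemma 2.2 follows by integration. Section 4 now applies as written, with $t$ and $h$ restricted to integers and with $h=1$ in Step 3. $\square$

REMARK 6.2. Suppose that $X_{n+1}=\varphi(X_n)$, where $\varphi$ is an ergodic transformation preserving a probability measure $m$. Then Condition 1.7 holds, $I(m)=0$, and $P^x(L_n\in N_m)$ is either 0 or 1. The lower bound therefore contains Birkhoff's theorem for bounded functions. This explains why a device from the proof of the maximal ergodic theorem appears in Proposition 4.6.
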